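\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{alg}{Algorithm}
\newenvironment{Algorithm}{\begin{mdframed}\begin{alg}}{\end{alg}\end{mdframed}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\vect}{\textnormal{\textbf{vec}}}
\newcommand{\OE}{}
\renewcommand{\OE}{\textnormal{\texttt{One-Entry}}}
\newcommand{\EF}{\textnormal{\texttt{Edge-Finder}}}
\newcommand{\FAIL}{\textnormal{FAIL}}

\title{A Simple Space-Optimal Algorithm for Maximum Matching\\ in Dynamic Streams}
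\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Assadi and Shah [ITCS 2022] that an
$\alpha$-approximate maximum matching can be found in one pass over a dynamic graph stream with
$O(n^2/\alpha^3)$ \emph{bits} of space. The proof also extends the range of this bound from
$\alpha\le n^{1/2-\delta}$ to $\alpha\le\sqrt n/\log^2 n$.

\medskip
The algorithm is the greedy one, and it treats all graphs alike. Its only tool is a linear sketch of
$O(t^2+\log^4 n)$ bits that finds an edge avoiding $t$ vertices named after the stream has ended.
Each greedy step applies a fresh copy of this sketch to a random induced subgraph. The analysis
needs only union bounds, Markov's inequality, and linear algebra over $\F_2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the dynamic streaming matching problem, an $n$-vertex graph $G$ is built by a sequence of edge
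insertions and deletions. An algorithm reads the sequence once and must then output a matching with
at least $\mu/\alpha$ edges, where $\mu$ is the maximum matching size of $G$. The cost of the
algorithm is the number of bits it stores.

The space complexity of this problem was determined in three stages. First, Konrad~\cite{Kon15},
Assadi, Khanna, Li, and Yaroslavtsev~\cite{AKLY16}, and Chitnis et al.~\cite{CCE16} gave bounds that
together located it at $n^{2\pm o(1)}/\alpha^3$. The algorithms of~\cite{AKLY16,CCE16} lose
polylogarithmic factors because they recover each stored edge with an $L_0$-sampler. Next, Dark and
Konrad~\cite{DK20} proved a lower bound of $\Omega(n^2/\alpha^3)$ bits. Finally, Assadi and
Shah~\cite{AS22} matched this bound up to a constant factor for all $\alpha\le n^{1/2-\delta}$, where
$\delta>0$ is any constant.

The proof in~\cite{AS22}, which is the only one we know of, is long. A ``match-or-sparsify'' lemma
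shows that a greedy matching on sampled edges is either large or leaves a sparse graph behind. (Naidu
and Shah~\cite{NS22} later adapted this lemma to vertex cover.) A second algorithm then handles the
sparse graph, using vertex groups linked by a regular graph, a neighborhood-size tester, and a
recursive sparse recovery scheme. Graphs with small matchings are passed to the earlier algorithms.
It is natural to ask: \emph{does the optimal bound have a direct proof?} We show that it does.

\begin{mdframed}
\begin{mainresult}[Formalized in Theorem~\ref{thm:main}]
For every $1\le\alpha\le\sqrt n/\log^2 n$, a linear sketch of $O(n^2/\alpha^3)$ bits suffices to
find an $\alpha$-approximate maximum matching with high probability.
\end{mainresult}
\end{mdframed}

\paragraph{Erasing vertices on both sides.}
To run the greedy algorithm after the stream, we must repeatedly find an edge that avoids the set $T$
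of vertices matched so far. Suppose we have stored $\Phi A\Psi^\top$, where $A$ is the adjacency
matrix and $\Phi,\Psi$ are random binary matrices with about $|T|+\log n$ rows. Projecting away the
columns of $\Phi$ and $\Psi$ indexed by $T$ removes all edges at $T$ from the sketch. About $\log n$
dimensions remain on each side, enough to identify a single nonzero entry. To reduce to the case of a
single entry, we subsample rows and columns at geometric rates. Subsampling also shrinks $T$, so the
costs of the different rates form a geometric series. The total is about $|T|^2$ bits, with only an
\emph{additive} polylogarithmic overhead.

\paragraph{Where $n^2/\alpha^3$ comes from.}
Suppose greedy has found fewer than $\mu/\alpha$ edges. Then $G-T$ still has a matching of size
$\Omega(\mu)$. Keep each vertex with probability about $1/\sqrt\mu$. With constant probability, an
edge of that matching survives, while only $O(\sqrt\mu/\alpha)$ vertices of $T$ do. So one greedy step
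costs about $(\sqrt\mu/\alpha)^2$ bits, and all the steps together cost about
\[
\frac{\mu}{\alpha}\cdot\Big(\frac{\sqrt\mu}{\alpha}\Big)^2=\frac{\mu^2}{\alpha^3}\le\frac{n^2}{\alpha^3}.
\]
The calculation uses nothing about degrees or density. Also, each step can afford its own independent
sketch, so no concentration bounds for correlated or limited-independence variables are needed.

\paragraph{Relation to earlier work.}
The idea of naming the matched vertices after the stream, and paying $O(1)$ bits for each, is due to
Assadi and Shah~\cite{AS22}. In particular, Claim~\ref{clm:project} is the union bound from their
Appendix~A, applied to a hash function with a short seed. Their sketch uses the idea on one side of
the adjacency matrix, so it reveals only one endpoint of an edge, and only when few neighbors lie
outside $T$. Much of their proof works around these two limitations. Running greedy over independent
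sketches, guessing $\mu$, and isolating a vertex before looking for an edge also appear in their paper.

The other ingredients are standard. Subsampling followed by a one-sparse test is the usual design of
$L_0$-samplers~\cite{JST11,CF14}, and the isolation argument goes back to~\cite{VV86}. Two-sided
matrix sketches appear in~\cite{CW09,DSBN13}, vertex sampling for matchings
in~\cite{AKLY16,CCE16,AKL17}, and the use of a fresh sketch for each adaptive step in~\cite{AGM12}.
What we add is the two-sided sketch of Lemma~\ref{lem:ef} and the observation that, at sampling rate
$1/\sqrt\mu$, it makes plain greedy optimal.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
All graphs have vertex set $V=[n]$ with $n\ge2$, and logarithms are in base two. The graph $G[U]$
consists of the edges of $G$ with both endpoints in $U$, and $G-T:=G[V\setminus T]$. We write $e_u$ for
the $u$-th unit vector, so that $e_ue_v^\top$ is the matrix with a single $1$ in position $(u,v)$.

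``With high probability'' means with probability at least $1-n^{-c}$, where $c\ge1$ is a constant of
our choice that affects only constant factors in the space. This allows union bounds over polynomially
many events.

\subsection{Dynamic Streams and Linear Sketches}

A dynamic stream is a sequence of $\pm1$ updates to a vector indexed by pairs of vertices, fixed
independently of the algorithm's random bits. The final vector is the indicator $\vect(E)$ of the edges
of a simple graph $G=(V,E)$.\footnote{This is also the setting of~\cite{AS22}, where for constant
$\alpha$ the edges are stored in counters modulo two. We place no restriction on intermediate vectors.}

A \emph{linear sketch} consists of a random linear map, the \emph{sketching matrix}, and a
\emph{recovery algorithm} that sees only the map and its value on the input. The \emph{size} of the
sketch is the number of bits in this value \emph{plus} the number of bits describing the map. By
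linearity the value can be maintained under updates, so a linear sketch yields a one-pass streaming
algorithm. All our sketches are linear over $\F_2$.

\subsection{Probabilistic Tools}

A \emph{$j$-wise independent sample at rate $p$} is a random subset of $V$ that contains each vertex
with probability $p$, independently for any $j$ vertices. We need only $j\in\{2,4\}$ and $p=2^{-a}$
with $a=O(\log n)$. Such a sample is described by $O(\log n)$ bits: take a random polynomial of degree
less than $j$ over a field of size $2^{\max\{a,\lceil\log n\rceil\}}$, and keep the vertices whose
value starts with $a$ zeros. We use two more standard facts and include their proofs.

\begin{proposition}[Isolation]\label{prop:isolate}
Let $\mathcal E_1,\dots,\mathcal E_d$ be pairwise independent events, each of probability $p$, where
$1/4\le dp\le1/2$. Let $Z\ge0$ be any random variable on the same space. With probability at least
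$1/8$, exactly one of the events occurs and $Z\le16\,\Exp[Z]$.
\end{proposition}
\begin{proof}
The probability that $\mathcal E_i$ occurs and no other event does is at least $p-(d-1)p^2$. So exactly
one event occurs with probability at least $dp(1-dp)\ge3/16$. By Markov's inequality,
$\Pr(Z>16\,\Exp[Z])\le1/16$.
\end{proof}

\begin{proposition}[Fingerprints]\label{prop:finger}
For every $m\ge1$ there is a random matrix $\Phi\in\F_2^{m\times n}$, described by $O(m)$ bits, such
that $\Pr(\Phi x=0)\le n/2^m$ for every nonzero $x\in\F_2^n$.
\end{proposition}
\begin{proof}
Identify $\F_2^m$ with the field $\F_{2^m}$ by fixing an irreducible polynomial of degree $m$. Choose
$\theta\in\F_{2^m}$ uniformly and let column $i$ of $\Phi$ be $\theta^i$. Then
$\Phi x=\sum_i x_i\theta^i$ is the value at $\theta$ of a nonzero polynomial of degree at most $n$,
which has at most $n$ roots.
\end{proof}

\section{Sketching Toolkit}\label{sec:tools}

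This section builds the sketch used in each greedy step. We first handle the case in which a single
entry survives the erasures, and then reduce the general case to it.

\subsection{Recovering One Entry After Erasures}

\begin{problem}\label{prob:oe}
Integers $r,r'\ge0$ are known in advance, and the input is a matrix $X\in\F_2^{n\times n}$. At recovery
time we receive sets $I,J\subseteq[n]$ with $|I|\le r$ and $|J|\le r'$. Let $X'$ be $X$ with the rows
in $I$ and the columns in $J$ set to zero. If $X'$ has exactly one nonzero entry, find its position.
\end{problem}

\begin{lemma}\label{lem:oe}
There is a linear sketch $\OE(X,r,r')$ for Problem~\ref{prob:oe} of size
$O((r+\log n)(r'+\log n))$ such that, for any fixed $X,I,J$:
\begin{enumerate}[label=$(\roman*)$,nosep]
\item with high probability, the output is $\FAIL$ or the position of a nonzero entry of $X'$;
\item if $X'$ has exactly one nonzero entry, the output is never $\FAIL$.
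\end{enumerate}
\end{lemma}

\begin{Algorithm}\label{alg:oe}
$\OE(X,r,r')$, with $\ell:=\lceil(c+4)\log n\rceil$.

\smallskip\noindent\textbf{Sketching matrix:}
Draw independent matrices $\Phi$ and $\Psi$ from Proposition~\ref{prop:finger}, with $r+\ell$ and
$r'+\ell$ rows respectively. Store $Y:=\Phi X\Psi^\top$.

\smallskip\noindent\textbf{Recovery:}
\begin{enumerate}[nosep]
\item Compute a square matrix $P$ whose kernel is the span of $\{\Phi e_u:u\in I\}$, and a square
matrix $Q$ whose kernel is the span of $\{\Psi e_v:v\in J\}$.
\item Output any pair $(u,v)$ with $u\notin I$ and $v\notin J$ that passes the test
\[
P\,\big(Y-\Phi e_ue_v^\top\Psi^\top\big)\,Q^\top=0.
\]
If there is none, output $\FAIL$.
\end{enumerate}
\end{Algorithm}

The matrix $P$ cancels the coordinates in $I$. The next claim says that it is unlikely to cancel
anything else.

\begin{claim}\label{clm:project}
If $x\in\F_2^n$ is nonzero and vanishes on $I$, then $\Pr(P\Phi x=0)\le n/2^{\ell}$. The same holds
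for $Q$, $\Psi$, and $J$.
\end{claim}
\begin{proof}
If $P\Phi x=0$, then $\Phi(x-z)=0$ for some $z$ supported on $I$. There are at most $2^r$ such vectors
$z$, and $x-z\ne0$ for each. By Proposition~\ref{prop:finger} and a union bound, the probability is at
most $2^r\cdot n/2^{r+\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oe}]
The matrix $Y$ has $(r+\ell)(r'+\ell)$ bits, and $\Phi,\Psi$ are described by $O(r+r'+\ell)$ bits.

Fix $u\notin I$ and $v\notin J$, and put $D:=X'-e_ue_v^\top$. The columns of $P\Phi$ indexed by $I$
are zero, as are the columns of $Q\Psi$ indexed by $J$. Hence the tested matrix is
\[
(P\Phi)\,(X-e_ue_v^\top)\,(Q\Psi)^\top=(P\Phi)\,D\,(Q\Psi)^\top .
\]
If $D=0$, the pair $(u,v)$ passes the test. This proves $(ii)$.

Now let $D\ne0$. A nonzero column of $D$ vanishes on $I$, so by Claim~\ref{clm:project},
$P\Phi D\ne0$ except with probability $n/2^\ell$. Fix any $\Phi$ for which $P\Phi D\neq 0$. A nonzero
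row of $P\Phi D$ vanishes on $J$, and $\Psi$ is independent of $\Phi$. Applying the claim to this row
gives $(P\Phi D)(Q\Psi)^\top\ne0$ except with probability $n/2^\ell$. By a union bound over $(u,v)$,
the probability that some pair with $X'\ne e_ue_v^\top$ passes is at most $2n^3/2^\ell\le n^{-c}$.
This proves $(i)$.
\end{proof}

\subsection{Finding an Edge After Erasures}

\begin{problem}\label{prob:ef}
A number $t\ge0$ is known in advance, and the input is a graph $H$. At recovery time we receive a set
$T\subseteq V$. Find an edge of $H-T$, provided that one exists and $|T|\le t$.
\end{problem}

\begin{lemma}\label{lem:ef}
There is a linear sketch $\EF(H,t)$ for Problem~\ref{prob:ef} of size $O(t^2+\log^4n)$ such that, for
any fixed $H$ and $T$:
\begin{enumerate}[label=$(\roman*)$,nosep]
\item with high probability, the output is $\FAIL$ or an edge of $H-T$, whatever the size of $T$;
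\item if $|T|\le t$ and $H-T$ has an edge, then with probability at least $1/64$ the output is not
$\FAIL$.
\end{enumerate}
\end{lemma}

\begin{Algorithm}\label{alg:ef}
$\EF(H,t)$, with $L:=\lceil\log n\rceil+1$ and $t_a:=\lfloor16t/2^a\rfloor$ for $a\in[L]$.

\smallskip\noindent\textbf{Sketching matrix:}
\begin{enumerate}[nosep]
\item For each $a\in[L]$, draw two pairwise independent samples $R_a$ and $C_a$ at rate $2^{-a}$.
The $2L$ samples are independent of one another.
\item For each $a,b\in[L]$, let $X_{ab}$ be the adjacency matrix of $H$ with all entries outside
$R_a\times C_b$ set to zero. Store $\OE(X_{ab},t_a,t_b)$, using fresh randomness.
\end{enumerate}

\smallskip\noindent\textbf{Recovery:}
For each $(a,b)$ with $|T\cap R_a|\le t_a$ and $|T\cap C_b|\le t_b$, run the recovery algorithm of
$\OE(X_{ab},t_a,t_b)$ with $I=T\cap R_a$ and $J=T\cap C_b$. Output the first pair returned, or $\FAIL$
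if there is none.
\end{Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:ef}]
The samples take $O(\log^2n)$ bits. Since $\sum_a t_a\le16t$, the copies of $\OE$ have total size of
order
\[
\sum_{a,b\in[L]}(t_a+\log n)(t_b+\log n)=\Big(\sum_{a\in[L]}(t_a+\log n)\Big)^2=O(t^2+\log^4n).
\]

The nonzero entries of the erased matrix $X'_{ab}$ are exactly the pairs $(u,v)\in R_a\times C_b$ that
are edges of $H-T$. So $(i)$ follows by fixing the samples and applying Lemma~\ref{lem:oe}$(i)$ to each
of the at most $L^2$ copies that are queried.

For $(ii)$, we isolate a row and then a column. Let $W\ne\emptyset$ be the set of non-isolated vertices
of $H-T$, and put $a:=\lceil\log|W|\rceil+1\in[L]$, so that $1/4\le|W|/2^a\le1/2$. Apply
Proposition~\ref{prop:isolate} to the events ``$w\in R_a$'' for $w\in W$, with $Z=|T\cap R_a|$. As
$\Exp[Z]\le t/2^a$ and $Z$ is an integer, with probability at least $1/8$ we have
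\[
W\cap R_a=\{u\}\text{ for some }u\qquad\text{and}\qquad|T\cap R_a|\le t_a.
\]
Fix such an $R_a$. Let $N\ne\emptyset$ be the set of neighbors of $u$ in $H-T$, and put
$b:=\lceil\log|N|\rceil+1\in[L]$. The samples $C_1,\dots,C_L$ are independent of $R_a$, so the same
argument shows that with probability at least $1/8$,
\[
N\cap C_b=\{v\}\text{ for some }v\qquad\text{and}\qquad|T\cap C_b|\le t_b.
\]
When both events hold, copy $(a,b)$ is queried and $X'_{ab}=e_ue_v^\top$. By
Lemma~\ref{lem:oe}$(ii)$, it returns a pair.
\end{proof}

\section{Main Result and Setup}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $1\le\alpha\le\sqrt n$, there is a linear sketch of size
\[
O\Big(\frac{n^2}{\alpha^3}+\frac n\alpha\cdot\log^4n\Big)
\]
bits that, given any $n$-vertex graph $G=(V,E)$ via $\vect(E)$, outputs an $\alpha$-approximate maximum
matching of $G$ with high probability.
\end{theorem}

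The second term is at most the first when $\alpha\le\sqrt n/\log^2n$. In particular, the size is
$O(n^2/\alpha^3)$ for $\alpha\le n^{1/2-\delta}$ and any constant $\delta>0$, which is Theorem~1
of~\cite{AS22}.

The algorithm takes a parameter $q$, a power of two with $2\le q\le\sqrt{2n}$, that serves as a guess
for $\sqrt\mu$.

\begin{assumption}[Correct guess]\label{asm:guess}
The maximum matching size $\mu$ of $G$ satisfies $q^2/4\le\lceil\mu/2\rceil<q^2$.
\end{assumption}

\begin{lemma}[Greedy Lemma]\label{lem:greedy}
For every $\alpha\ge4$ and every $q$ as above, there is a linear sketch of size
\[
O\Big(\Big(\frac{q^2}{\alpha}+\log n\Big)\Big(\frac{q^2}{\alpha^2}+\log^4n\Big)\Big)
\]
whose output is, with high probability, a matching of $G$. Under Assumption~\ref{asm:guess}, with high
probability this matching has at least $\mu/\alpha$ edges.
\end{lemma}

We prove the lemma in Section~\ref{sec:greedy}. The theorem follows by trying every guess.

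\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha<4$, store $\vect(E)$ modulo two in $O(n^2)=O(n^2/\alpha^3)$ bits and output a maximum
matching.

Otherwise, use Lemma~\ref{lem:greedy} for every power of two $q$ in $[2,\sqrt{2n}]$ and return the
largest output. With high probability all the outputs are matchings of $G$, which settles the case
$\mu=0$. The intervals $[q^2/4,q^2)$ for $q=2,4,8,\dots$ partition $[1,\infty)$. So if $\mu\ge1$, some
$q$ satisfies Assumption~\ref{asm:guess}, and this $q$ is among those tried because
$q^2\le4\mu\le2n$. With high probability its output has at least $\mu/\alpha$ edges.

Summing the size bound over $q$, the powers of $q$ form geometric series, and the total is
\[
O\Big(\frac{n^2}{\alpha^3}+\frac n\alpha\log^4n+\frac n{\alpha^2}\log n+\log^6n\Big).
\]
For $\alpha\le\sqrt n$, the second term absorbs the last two.
\end{proof}

\section{Main Algorithm: Greedy on Random Induced Subgraphs}\label{sec:greedy}

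We now prove Lemma~\ref{lem:greedy}.

\subsection{The Sketching Matrix}

\begin{Algorithm}\label{alg:sketch}
The sketching matrix of Lemma~\ref{lem:greedy}.

\smallskip\noindent\textbf{Parameters:}
$k:=2q^2/\alpha$, \ $t:=32k/q=64q/\alpha$, \ and $s:=\lceil1024\,(k+c\ln n)\rceil$.

\smallskip\noindent
Independently for $i=1,\dots,s$: draw a $4$-wise independent sample $U_i\subseteq V$ at rate $1/q$,
and store $\EF(G[U_i],t)$.
\end{Algorithm}

Restricting to $G[U_i]$ is a linear operation on $\vect(E)$, so this is a linear sketch. By
Lemma~\ref{lem:ef}, its size is $s\cdot O(t^2+\log^4n)$, which is the bound in Lemma~\ref{lem:greedy}.

\subsection{The Recovery Algorithm}

\begin{Algorithm}\label{alg:recover}
The recovery algorithm of Lemma~\ref{lem:greedy}.

\smallskip\noindent
Start with an empty list $M$. For $i=1,\dots,s$:
\begin{enumerate}[nosep]
\item Let $T_i$ be the set of vertices appearing in $M$.
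\item Query $\EF(G[U_i],t)$ with the set $T_i\cap U_i$. If it returns a pair, append the pair to $M$.
\end{enumerate}
Output $M$.
\end{Algorithm}

The set $T_i$ depends only on the randomness of steps $1,\dots,i-1$. Once that randomness and $U_i$ are
fixed, the $i$-th copy of $\EF$ has a fixed graph and a fixed query, so Lemma~\ref{lem:ef} applies to
it. By part $(i)$ of that lemma and a union bound over the $s=O(n)$ steps, with high probability every
pair appended at any step $i$ is an edge of $G-T_i$. In that case $M$ is a matching of $G$.

It remains to bound the length $|M|$ of the list under Assumption~\ref{asm:guess}. The assumption gives
$\mu<2q^2$, that is, $\mu/\alpha<k$.

\begin{claim}\label{clm:step}
Fix any outcome of steps $1,\dots,i-1$ after which $|M|<\mu/\alpha$. Under
Assumption~\ref{asm:guess}, step $i$ appends a pair with probability at least $1/512$.
\end{claim}
\begin{proof}
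We have $|T_i|\le2|M|<2\mu/\alpha$, so $|T_i|<\mu/2$ and $|T_i|<2k$. Each vertex of $T_i$ meets at
most one edge of a maximum matching of $G$. Hence $G-T_i$ has a matching with at least
$\lceil\mu/2\rceil\ge q^2/4$ edges. Choose exactly $q^2/4$ of them.

The chosen edges are vertex-disjoint and $U_i$ is $4$-wise independent. So the events that these edges
lie in $G[U_i]$ are pairwise independent, and each has probability $1/q^2$. Apply
Proposition~\ref{prop:isolate} to these events with $Z=|T_i\cap U_i|$, for which $\Exp[Z]\le2k/q$. With
probability at least $1/8$, the graph $G[U_i]-T_i$ has an edge and $|T_i\cap U_i|\le32k/q=t$. Given
any such $U_i$, Lemma~\ref{lem:ef}$(ii)$ shows that a pair is returned with probability at least
$1/64$.
\end{proof}

Call step $i$ \emph{good} if it appends a pair or if $|M|\ge\mu/\alpha$ already holds when it starts.
Let $S$ be the number of good steps. By Claim~\ref{clm:step}, each step is good with probability at
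least $1/512$ conditioned on any outcome of the earlier steps. Therefore
\[
\Exp\big[2^{-S}\big]\le\Big(1-\frac1{1024}\Big)^s\le e^{-k}\,n^{-c}.
\]
If $|M|<\mu/\alpha$ at the end, then every good step appended a pair, so $S=|M|<k$. By Markov's
inequality,
\[
\Pr\big(|M|<\mu/\alpha\big)\le\Pr\big(2^{-S}>2^{-k}\big)\le2^k\cdot e^{-k}\,n^{-c}\le n^{-c}.
\]
This proves Lemma~\ref{lem:greedy}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The algorithm runs in polynomial time. The matrices $P$ and $Q$ come from Gaussian elimination, $\OE$
tests at most $n^2$ pairs, and an irreducible polynomial of degree $m$ over $\F_2$ can be found
deterministically in time polynomial in $m$~\cite{Sho90}. For $\alpha\ge4$, recovery keeps only the
current list, the longest list so far, and a constant number of matrices of dimension
$O(t+\log n)$. Its working memory is therefore also within the bound of Theorem~\ref{thm:main}.
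\end{remark}

\end{document}
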